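# The (p,q)-Schrödinger–Poisson system: the sharp exponent for existence and compactness of the solution set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Su and Wang solved the $(p,q)$-Schrödinger–Poisson system in $\mathbb R^3$ for every coupling constant when the power $r$ exceeds an exponent $r_0$, and for small coupling otherwise. We prove that $r_0$ is sharp. We remove their restrictions on the dimension and on the coupling exponents, reach Sobolev-supercritical powers, and obtain ground states and multiple solutions. For $r\le r_0$ we locate the supremum of the admissible couplings up to an explicit factor. For the Coulomb interaction in $\mathbb R^3$ and subcritical $r<r_0$, we prove that the set of all nontrivial solutions is compact modulo translations. To our knowledge this is new even for the classical Schrödinger–Poisson–Slater equation.

## 1. Results

Let $N\ge2$, $1<p<r$, $1<q<N$, $s>1$ and $\lambda>0$. We study
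$$-\Delta_pu+|u|^{p-2}u+\lambda\phi|u|^{s-2}u=|u|^{r-2}u,\qquad -\Delta_q\phi=|u|^s\qquad\text{in }\mathbb R^N.\tag{1}$$
A *solution* is a distributional solution $(u,\phi)\in(W^{1,p}\cap L^r)\times D^{1,q}$ with $u\ne0$. Let $\Lambda$ be the set of $\lambda>0$ for which a solution exists.

Write $t'=t/(t-1)$. Let $p^*=Np/(N-p)$ if $p<N$, and $p^*=\infty$ otherwise. Put
$$m=sq',\quad \nu=\frac{N-q}q,\quad \sigma=\frac{Nm}{N+q'},\quad r_0=\frac{pq(1+s)}{p(q-1)+q},\quad r_1=\frac{s(N-1)+\nu}{N-1-\nu/p'}.$$
Then $s<\sigma$ and $(s+1)/r_0=1/p+1/q'$. For $p<N$ the last quantity equals $1/p^*+s/\sigma$, so $r_0$ is a weighted harmonic mean of $p^*$ and $\sigma$. Set
$$\bar r=p^*\ \text{ if }\sigma\le p^*,\qquad \bar r=r_1\ \text{ if }\sigma>p^*.$$
In the second case $p^*<r_0<r_1$ (see the proof of Lemma 3).

Let $E$ be the space of $u\in W^{1,p}$ for which the second equation has a solution $\phi_u\in D^{1,q}$, and let $E_{\rm rad}$ be its radial subspace. The energy is $J=J_\lambda=a+b+\lambda d-c$, where
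$$a=\frac1p\int|\nabla u|^p,\quad b=\frac1p\int|u|^p,\quad c=\frac1r\int|u|^r,\quad d=\frac1m\int\phi_u|u|^s .$$
A *ground state* is a solution of least energy among all solutions. For $r\le r_0$ define
$$\lambda_*=\sup_{E\setminus\{0\}}\frac{c-a-b}{d},\qquad \lambda_{\rm rad}=\sup_{E_{\rm rad}\setminus\{0\}}\frac{c-a-b}{d}.$$

### Previous work

Du, Su and Wang [1] assume $N=3$, $p<3$, $p<\sigma<p^*$ and $r<p^*$. They obtain one solution for every $\lambda$ if $r>r_0$, and one solution for small $\lambda$ otherwise. Later papers treat variants in $\mathbb R^3$ with asymptotically periodic coefficients [2] or critical perturbations [3]. Zero-mass problems with $p=2$, and the associated embeddings, are studied in [4, 5].

More is known in the *classical case* $N=3$, $p=q=s=2$, where $r_0=3$.

- Ruiz [6] proved existence for all $\lambda$ if $3<r<6$. For $2<r\le3$ he proved existence for small $\lambda$ (two solutions if $r<3$) and nonexistence for $\lambda\ge1/4$.
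- Ambrosetti and Ruiz [7] obtained multiplicity and a priori estimates for radial solutions.
- Azzollini and Pomponio [8] found ground states for $3<r<6$.
- Siciliano and Silva [9] introduced extremal values of the coupling by the fibering method.
- For $r=3$, a sharp threshold for the mass-constrained problem appears in [10].

### New results

**Theorem A.** *Let $p<r<\bar r$. Then $\Lambda=(0,\infty)$ if and only if $r>r_0$. Moreover:*

1. *If $r>r_0$, then for every $\lambda$ there are infinitely many radial solutions, at least one of them nonnegative. If also $r<p^*$, there is a ground state.*
2. *If $r<r_0$, there is $\varepsilon>0$ such that two nonnegative radial solutions exist for every $\lambda<\lambda_{\rm rad}+\varepsilon$. The number of radial solutions tends to infinity as $\lambda\to0$.*
3. *If $r=r_0$, a nonnegative radial solution exists for all small $\lambda$.*

**Theorem B.** *Let $p<r\le r_0$. Then $0<\lambda_{\rm rad}\le\lambda_*<\infty$, and:*

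1. *$\Lambda\subset(0,K\lambda_*]$, where $K=\frac pm\left(\frac rp\right)^{(m-p)/(r-p)}$.*
2. *If $r,s<p^*$, then almost every $\lambda\in(0,\lambda_*)$ belongs to $\Lambda$.*
3. *If $r=r_0<p+p^2/N$, then $\Lambda=(0,\lambda_*)$, and a ground state exists for every $\lambda\in\Lambda$.*

**Theorem C.** *Let $N=3$, $q=2$, $p<r<\min\{r_0,p^*\}$ and $\lambda_0>0$. There are $C,\kappa>0$ such that every solution with $\lambda\ge\lambda_0$, translated so that $|u(0)|=\max|u|$, satisfies*
$$|u(x)|^p\le Ce^{-\kappa|x|}.$$
*These pairs $(\lambda,u)$ form a compact subset of $\mathbb R\times E$. Consequently $\Lambda$ is closed in $(0,\infty)$, and a ground state exists for every $\lambda\in\Lambda$. If also $s<p^*$, then*
$$(0,\lambda_*]\subset\Lambda\subset(0,K\lambda_*].$$

Theorem A contains both theorems of [1] and shows that their exponent $r_0$ is optimal. As an example of the wider range, take $N=3$ and $p=q=2$. Then [1] requires $5/3<s<5$ and $r<6$. Theorem A allows every $s>1$, and for $s>5$ it allows $r<(8s+2)/7$, a bound larger than $6$.

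In the classical case, Theorems A, B(1) and B(3) essentially reduce to [6–10]. We know of no earlier version of Theorem C, even in that case. It assumes nothing about symmetry, sign, energy or Morse index. It does not follow from coercivity: for $\lambda<\lambda_*$, sums of distant bumps show that $J$ is unbounded below.

For the classical system with $2<r<3$, Theorem C gives a ground state whenever any solution exists. It also shows that there is a largest admissible coupling, which lies in $[\lambda_*,K\lambda_*]$ with $K<e/2$. For Slater's exponent $r=8/3$, $K=32/27$.

We do not decide whether $\Lambda$ is always an interval, whether Theorem C holds for $q\ne2$, or what happens for $r_1\le r<\sigma$ when $\sigma>p^*$.

## 2. The energy space

The space $D^{1,q}$ is isometric to a closed subspace of $L^q(\mathbb R^N;\mathbb R^N)$. Its dual $Y$ is therefore uniformly convex and uniformly smooth. In particular $f\mapsto\|f\|_Y^{q'}/q'$ is $C^1$, and its derivative is the duality map $(-\Delta_q)^{-1}$.

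For measurable $f\ge0$ put
$$\|f\|_*=\sup\Big\{\int f|\psi|:\ \psi\in D^{1,q},\ \|\nabla\psi\|_q\le1\Big\}.$$
When finite, this equals $\|f\|_Y$. It is monotone in $f$ and lower semicontinuous under a.e. convergence.

The quantity $[u]=\||u|^s\|_*^{1/s}$ is a supremum of weighted $L^s$ seminorms. Hence $E=\{u\in W^{1,p}:[u]<\infty\}$ is a Banach space with norm $\|u\|_{W^{1,p}}+[u]$. We have $\phi_u\ge0$ and $md=\|\nabla\phi_u\|_q^q=[u]^m$. Sobolev's inequality gives $[u]\le C\|u\|_\sigma$.

**Lemma 1.**

(a) *If $u_n\to u$ a.e. and $\limsup[u_n]\le[u]<\infty$, then $[u_n-u]\to0$.*

(b) *$C_c^\infty$ is dense in $E$ and in $E\cap L^r$.*

(c) *$d$ is convex and $C^1$ on $E$, with $d'(u)v=\int\phi_u|u|^{s-2}uv$.*

*Proof.* (a) Suppose $0\le f_n\to f$ a.e. and $\limsup\|f_n\|_*\le\|f\|_*<\infty$. Then $\liminf\|f_n+f\|_*\ge2\|f\|_*$, so $f_n\to f$ in $Y$ by uniform convexity. Apply this first to $|u_n|^s$, and then to $2^{s-1}(|u_n|^s+|u|^s)-|u_n-u|^s$. It follows that $|u_n-u|^s\to0$ in $Y$.

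(b) By (a), truncations and cut-offs converge. Mollifications of a bounded, compactly supported function in $W^{1,p}$ converge in $W^{1,p}\cap L^\sigma\cap L^r$.

(c) Since $m>1$, $d$ is convex. For $g(t)=|t|^{s-2}t$ we have
$$|g(u+w)-g(u)|\le\varepsilon|u|^{s-1}+C_\varepsilon|w|^{s-1},\qquad \||w|^{s-1}|v|\|_*\le[w]^{s-1}[v].$$
These show that $u\mapsto|u|^s$ is $C^1$ from $E$ to $Y$, with derivative $v\mapsto sg(u)v$. Now use the chain rule. ∎

By (b), a solution may be tested with any $v\in E\cap L^r$. In particular
$$p(a+b)+m\lambda d=rc.\tag{2}$$
Conversely, nonzero critical points of $J$ on $E$ or $E_{\rm rad}$ are solutions, whenever that space embeds in $L^r$. In the radial case, average test functions over rotations.

Let $J^+$ be $J$ with $|u|^r$ replaced by $u_+^r$. Its critical points are nonnegative, as one sees by testing with $\min\{u,0\}$.

The next proof adapts the maximal function argument used in [4] for Riesz potentials.

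**Lemma 2.** *With $\theta=q'/(p+q')$, we have $\int|u|^{r_0}\le Ca^\theta d^{1-\theta}$ on $E$.*

*Proof.* Let $\zeta_R$ be a standard mollifier at scale $R$, and let $\mathcal M$ be the maximal operator. For a.e. $x$ and all $R>0$,
$$|u-\zeta_R*u|\le CR\,\mathcal M|\nabla u|,\qquad |\zeta_R*u|^s\le\zeta_R*|u|^s\le CR^{-1}\mathcal M(|\nabla\phi_u|^{q-1}).$$
The last inequality comes from testing the equation for $\phi_u$ with $\zeta_R(x-\cdot)$. Optimizing in $R$ gives
$$|u|^{s+1}\le C\,\mathcal M|\nabla u|\cdot\mathcal M(|\nabla\phi_u|^{q-1}).$$
Apply Hölder's inequality with $(s+1)/r_0=1/p+1/q'$, and the maximal theorem in $L^p$ and $L^{q'}$. ∎

**Scaling.** Fix $k\in\mathbb R$ and put $u^\tau(x)=e^{k\tau}u(e^\tau x)$. This multiplies $a,b,c,d$ by $e^{\alpha_a\tau},\dots,e^{\alpha_d\tau}$, where
$$\alpha_a=kp+p-N,\quad\alpha_b=kp-N,\quad\alpha_c=kr-N,\quad\alpha_d=km-q'-N.$$
Let $P=\alpha_aa+\alpha_bb+\lambda\alpha_dd-\alpha_cc$. When working with $J^+$, we replace $c(u)$ by $c(u_+)$ here too.

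If $r_0>p$, the choice $k=k_0:=p/(r_0-p)$ gives
$$\alpha_a=\alpha_d=\alpha:=k_0r_0-N,\qquad\alpha_b=\alpha-p,\qquad\alpha_c=\alpha+k_0(r-r_0).\tag{3}$$
Here $\alpha<0$ if $r_0>p^*$. Write $T=a+b+d$.

**Lemma 3.**

(a) *$E_{\rm rad}$ embeds compactly in $L^t$ for $p<t<\bar r$.*

(b) *Suppose $p<t<r_0$, or $\sigma>p^*$ and $p<t<r_1$. Then $\int|u|^t\le\varepsilon T+C_\varepsilon$ on $E_{\rm rad}$ for every $\varepsilon>0$.*

*Proof.* For $t<p^*$, part (a) is the Strauss–Lions compact embedding of $W^{1,p}_{\rm rad}$. The radial lemma, and a cut-off test function in the definition of $[u]$, give
$$|u(x)|^p\le C|x|^{1-N}T,\qquad\int_{B_R}|u|^s\le CR^\nu d^{1/q'}.\tag{4}$$

Let $p<t<r_0$. For suitable $\delta=\delta(\varepsilon)>0$,
$$|u|^t\le\varepsilon(|u|^p+|u|^{r_0})+C_\varepsilon|u|^s\mathbf 1_{\{|u|>\delta\}}.$$
By (4), $\{|u|>\delta\}\subset B_R$ with $R^{N-1}=C_\delta T$. Lemma 2 and (4) now give
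$$\int|u|^t\le C\varepsilon T+C_\varepsilon T^{\nu/(N-1)+1/q'}.$$
Since $\nu/(N-1)<1/q$, this proves (b) for $t<r_0$.

Now let $\sigma>p^*$. The difference $r_1-r_0$ is affine in $s$ and vanishes when $\sigma=p^*$. Its slope is positive because
$$\Big(\frac1p+\frac1{q'}\Big)-\Big(1-\frac{\nu}{(N-1)p'}\Big)=\frac{N-p}{(N-1)pq'}>0.$$
Hence $r_1>r_0>p^*$. Put
$$\beta=\frac{(N-1)p'-\nu}{s+p'}=\frac{sN/\sigma+p'N/p^*}{s+p'}>\frac N\sigma,\qquad\text{so that}\quad r_1=s+\frac\nu\beta.$$

Suppose $a+d\le1$ and $R\le1$. On $B_{2R}\setminus B_R$ the infimum of $|u|$ is at most $CR^{(\nu-N)/s}=CR^{-N/\sigma}$, by (4). The oscillation of $|u|^{1+s/p'}$ there is at most
$$CR^{1-N}\int_{B_{2R}}|u|^{s/p'}|\nabla u|\le CR^{1-N+\nu/p'}.$$
Thus $|u(x)|\le C|x|^{-\beta}$ for $|x|\le1$. The bound $a\le1$ also gives $|u(x)|\le C|x|^{-N/p^*}$ and $\|u\|_{p^*}\le C$.

Let $\max\{s,r_0\}<t<r_1$. Using (4) on dyadic annuli near the origin, we obtain
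$$\int_{B_R}|u|^t\le CR^{\beta(r_1-t)}\quad(R\le1),\qquad\int_{|x|>R}|u|^t\le CR^{-N(t-p^*)/p^*}\quad(R\ge1).$$
Together with Arzelà–Ascoli on annuli, this proves (a) for such $t$.

It also gives $\int|u|^t\le C$ when $a+d\le1$. Rescaling by (3), we get for every radial $u\neq0$
$$\int|u|^t\le C(a+d)^{1+k_0(t-r_0)/\alpha}.$$
The exponent is less than $1$, which proves (b) for such $t$. The remaining exponents in (a) and (b) follow by interpolation. ∎

## 3. Variational tools

Put $G=a+b+\lambda d$.

**Lemma 4.** *If $r<\bar r$, every bounded Palais–Smale sequence of $J$ or $J^+$ in $E_{\rm rad}$ has a convergent subsequence.*

*Proof.* Along a subsequence, $u_n\to u\in E_{\rm rad}$ weakly in $W^{1,p}$, strongly in $L^r$, and a.e. By convexity,
$$G(u_n)-G(u)\le G'(u_n)(u_n-u)\to0.$$
Each of $a,b,d$ is lower semicontinuous along this sequence, so each converges to its value at $u$. Uniform convexity of $L^p$ and Lemma 1(a) finish the proof. ∎

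**Lemma 5.** *Let $r,s<p^*$. Suppose $(u_n)$ is bounded in $E$, $J'(u_n)\to0$ and $u_n\not\to0$. After translations, a subsequence converges weakly in $W^{1,p}$ and a.e. to a solution.*

*Proof.* Since $J'(u_n)u_n\to0$, we have $u_n\not\to0$ in $L^r$. By Lions' vanishing lemma, after translating and passing to a subsequence, $u_n\rightharpoonup u\ne0$ in $W^{1,p}$. We may also assume that $\phi_n:=\phi_{u_n}\rightharpoonup\phi$ in $D^{1,q}$, and that both sequences converge a.e.

The functions $\phi_n|u_n|^{s-1}=(\phi_n|u_n|^s)^{1/s'}\phi_n^{1/s}$ are bounded in $L^t$, where $1/t=1/s'+1/(sq^*)<1$ and $q^*=N/\nu$. So all zeroth-order terms in both equations converge in $L^1_{\rm loc}$.

We now use the truncation argument of Boccardo and Murat. Let $\Theta$ be truncation at height $1$, and let $0\le\eta\in C_c^\infty$. The functions $\eta\,\Theta(u_n-u)$ are bounded in $E$. Testing with them gives
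$$\int_{\{|u_n-u|<1\}}\eta\,\big(|\nabla u_n|^{p-2}\nabla u_n-|\nabla u|^{p-2}\nabla u\big)\cdot\nabla(u_n-u)\to0.$$
By strict monotonicity, $\nabla u_n\to\nabla u$ a.e. along a subsequence. The same argument gives $\nabla\phi_n\to\nabla\phi$ a.e. We can therefore pass to the limit in both equations. ∎

**Lemma 6.** *Let $r<p^*$, and let $(u,\phi)$ be a solution. Then $u,\phi\in C^1$, $u\to0$ at infinity, and $P(u)=0$ for every $k$. With $M=\|u\|_\infty$,*
$$|u(x)|^p\le C(N,p)\,\ell^{-N}\int_{B_\ell(x)}|u|^p\qquad\text{for }0<\ell\le M^{-(r-p)/p}.\tag{5}$$
*For every vector field $X\in C_c^1$,*
$$\frac\lambda s\int|u|^sX\cdot\nabla\phi=\int\big(|\nabla u|^{p-2}\nabla u\cdot DX\,\nabla u-\mathcal L\operatorname{div}X\big),\tag{6}$$
*where $\mathcal L=\frac1p|\nabla u|^p+\frac1p|u|^p+\frac\lambda s\phi|u|^s-\frac1r|u|^r$.*

*Proof.* Test with $\eta u/\max\{|u|,\varepsilon\}$, where $\eta\ge0$, and let $\varepsilon\to0$. Since $\phi\ge0$, we get $-\Delta_p|u|\le|u|^{r-p}|u|^{p-1}$.

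For $p\le N$, the coefficient $|u|^{r-p}$ is uniformly locally in $L^t$ for some $t>N/p$. The Moser–Serrin local bound for subsolutions [11] then shows that $u$ is bounded. For $p>N$, boundedness follows from Morrey's inequality. The local bound at scale $\ell$ gives (5), and hence decay at infinity. Next, $\phi$ is locally bounded because $\Delta_q\phi$ is bounded. So $u,\phi\in C^{1,\gamma}_{\rm loc}$ for some $\gamma>0$ by [12].

By [13], if $v\in C^1$, $t>1$ and $-\Delta_tv=f\in L^\infty_{\rm loc}$, then
$$\int fX\cdot\nabla v=\int\Big(|\nabla v|^{t-2}\nabla v\cdot DX\,\nabla v-\tfrac1t|\nabla v|^t\operatorname{div}X\Big).$$
For $v=u$, an integration by parts gives (6).

Take $X=x\eta(x/R)$ with $\eta=1$ near $0$, and let $R\to\infty$. The identity for $v=\phi$ shows that the left side of (6) tends to $\lambda q'(1-N/q)d$. Therefore
$$(N-p)a+Nb+(N+q')\lambda d=Nc.\tag{7}$$
Combining (2) and (7) gives $P(u)=0$. ∎

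The proof of (7) applies to every locally bounded solution. Identities (2) and (7) exclude such solutions for $r\ge\max\{p^*,\sigma\}$. In this sense $\bar r$ is optimal when $\sigma\le p^*$.

The next lemma is Jeanjean's scaling device [14], in the symmetric form of Hirata, Ikoma and Tanaka [15].

**Lemma 7.** *Let $r<p^*$, $W\in\{E,E_{\rm rad}\}$ and $I\in\{J,J^+\}$. Let $Q$ be $[0,1]$ or the closed unit ball of $\mathbb R^n$. In the latter case take $I=J$ and require all maps to be odd. Fix a continuous $\gamma_0:\partial Q\to W$, and let*
$$\mu=\inf_\gamma\max_QI\circ\gamma,$$
*where $\gamma$ ranges over its continuous extensions. If $\mu>\max I\circ\gamma_0$, there are $u_j\in W$ with $I(u_j)\to\mu$, $I'(u_j)\to0$ and $P(u_j)\to0$.*

*Proof.* The functional $\Phi(\tau,u)=I(u^\tau)$ is $C^1$ on $\mathbb R\times W$ by the scaling formulas. The map $(\tau,u)\mapsto u^\tau$ is continuous by Lemma 1(b). Hence $\mu$ is also the minimax value of $\Phi$ over extensions of $(0,\gamma_0)$. In the symmetric case, these extensions have even first component and odd second component.

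Choose $\gamma_j$ with $\max I\circ\gamma_j\le\mu+j^{-2}$. The quantitative deformation lemma and its equivariant form [16, Lemmas 2.3 and 3.1] give a point $(\tau_j,v_j)$ within $O(1/j)$ of $\{0\}\times\gamma_j(Q)$, at which $\Phi=\mu+O(j^{-2})$ and $\|\Phi'\|=O(1/j)$. Take $u_j=v_j^{\tau_j}$. ∎

For $r<p^*$ we have $I\ge(a+b)-C(a+b)^{r/p}$. So Lemma 7 applies, with $\mu>0$, to paths from $0$ to any point where $I<0$.

## 4. Proof of Theorem B

Large multiples of a radial function show that $\lambda_{\rm rad}>0$. Combine $|u|^r\le\varepsilon|u|^p+C_\varepsilon|u|^{r_0}$ with Lemma 2 and Young's inequality. This gives $c\le a+b+Cd$, so $\lambda_*<\infty$. By definition, $J_{\lambda_*}\ge0$ on $E$.

**Part 1.** Let $u$ be a solution, and choose $t>0$ with $t^{r-p}=r/p$. The inequality $J_{\lambda_*}(tu)\ge0$ reads
$$rc\le p(a+b)+pt^{m-p}\lambda_*d.$$
Comparison with (2) gives $\lambda\le K\lambda_*$.

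**Part 2.** Fix $\lambda<\lambda_*$ and $v$ with $J_\lambda(v)<0$. For $\mu\in[1,2]$, the functionals $G-\mu c$ have mountain pass geometry with common endpoints $0$ and $v$. Moreover $G$ is coercive and $c\ge0$. Under these hypotheses, the Struwe–Jeanjean theorem [17, Theorem 1.1] gives a bounded Palais–Smale sequence at the mountain pass level for a.e. $\mu$.

Multiplying this sequence by $\mu^{1/(r-p)}$ gives a bounded Palais–Smale sequence of $J_{\lambda'}$ at a positive level, where $\lambda'=\lambda\mu^{-(m-p)/(r-p)}$. By Lemma 5, $\lambda'\in\Lambda$. Finally $m>p$, because
$$r_0-p=\frac{p(m-p)}{p+q'}.\tag{8}$$
So $\lambda'$ covers almost all of an interval with right endpoint $\lambda$. Countably many choices of $\lambda$ prove the claim.

**Part 3.** Here $r_0<p^*$, so $s<\sigma<p^*$. Use the scaling (3). The hypothesis says that $\alpha>p$, and
$$P=\alpha(a+\lambda d-c)+(\alpha-p)b=\alpha J-pb.$$
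Letting $\tau\to\infty$ in $e^{-\alpha\tau}J_{\lambda_*}(u^\tau)\ge0$ gives $c\le a+\lambda_*d$ on $E$. A solution has $P=0$, hence $c>a+\lambda d$. Thus $\lambda<\lambda_*$.

Conversely, let $\lambda<\lambda_*$. If $J$ and $P$ are bounded along a sequence, then so is $b$. The Gagliardo–Nirenberg inequality then gives
$$a+\lambda d\le C+c\le C+Ca^{N(r-p)/p^2}.$$
The exponent is less than $1$, so the sequence is bounded in $E$. Lemmas 7 and 5 now give a solution.

By (2) and Sobolev's inequality, solutions are bounded away from $0$. An energy-minimizing sequence of solutions is bounded, by the preceding argument, so Lemma 5 applies to it. Since $J=pb/\alpha$ on solutions, lower semicontinuity of $b$ shows that the limit is a ground state. ∎

## 5. Proof of Theorem A

Theorem B(1) gives the "only if" assertion.

We use Clark's theorem [18, Theorem 9.1] in the following form. Suppose an even $C^1$ functional vanishes at $0$, is bounded below, satisfies the Palais–Smale condition, and is negative on an odd homeomorphic image of $S^{n-1}$. Then it has at least $n$ pairs of nonzero critical points.

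Let $\Sigma_n$ be the unit sphere of an $n$-dimensional space of radial test functions.

**Part 1, case $r<p^*$.** At $k=p/(r-p)$ we have
$$\alpha_c=\alpha_a>0,\qquad\alpha_c-\alpha_d=\frac{(p+q')(r-r_0)}{r-p}>0.$$
A slightly larger $k$ therefore gives $\alpha_c>\max\{0,\alpha_a,\alpha_b,\alpha_d\}$. For this $k$, $J(u^\tau)\to-\infty$ as $\tau\to\infty$ whenever $u\ne0$.

Also, $I-P/\alpha_c$ is a combination of $a,b,d$ with positive coefficients. So the sequences in Lemma 7 are bounded. Lemmas 7 and 4, applied to $J^+$, give a nonnegative radial solution.

On solutions, $J$ equals this positive combination. An energy-minimizing sequence of solutions is therefore bounded, and it stays away from $0$ by (2). Lemma 5 and lower semicontinuity give a ground state.

For multiplicity, let $\gamma_0$ be an odd parametrization of $\{u^\tau:u\in\Sigma_n\}$. Take $\tau$ so large that $J<0$ and $\|\cdot\|_r>1$ on this set. Let $\mu_n$ be the corresponding minimax value in $E_{\rm rad}$. Choose $(f_j)$ dense in $L^{r'}$. By Lemma 3(a),
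$$\omega_n:=\inf\Big\{G(u):u\in E_{\rm rad},\ \|u\|_r=1,\ \int f_ju=0\text{ for }1\le j<n\Big\}\to\infty.$$
For any odd extension $\gamma$, apply the Borsuk–Ulam theorem on the boundary of $\{\xi:\|\gamma(\xi)\|_r<1\}$. It shows that $\gamma$ meets the set defining $\omega_n$. Hence $\mu_n\ge\omega_n-1/r\to\infty$. By Lemmas 7 and 4, $\mu_n$ is a critical value for all large $n$.

**Part 1, case $r\ge p^*$.** Now $\sigma>p^*$. By Lemmas 3 and 4, $J$ and $J^+$ are coercive and bounded below on $E_{\rm rad}$, and they satisfy the Palais–Smale condition.

In (3), $\alpha_c$ is strictly the largest exponent. So $J(u^\tau)<0$ for $u\neq0$ and large $\tau$, uniformly on $\Sigma_n$. Minimizing $J^+$ gives a nonnegative solution, and Clark's theorem gives infinitely many solutions.

**Part 2.** Lemmas 3 and 4 again give coercivity, a lower bound and the Palais–Smale condition. Fix $t\in(p,p^*)$. The inequality
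$$|u|^r\le\varepsilon(|u|^p+|u|^{r_0})+C_\varepsilon|u|^t$$
shows that $c=o(T)$ as $T\to0$. So for each $\lambda$ there are $\delta,\omega>0$ with
$$J^+_\lambda\ge0\ \text{ on }\{T\le\delta\},\qquad J^+_\lambda\ge\omega\ \text{ on }\{T=\delta\}.$$
The same constants work for all larger $\lambda$.

Suppose there is a radial $v\ge0$ with $T(v)>\delta$ and $J_\lambda(v)<\omega$. Ekeland's principle on $\{T\ge\delta\}$ then gives a nonzero critical point of $J^+$ below level $\omega$. The mountain pass theorem gives another at a level at least $\omega$. It remains to find $v$.

For $\lambda<\lambda_{\rm rad}$, take any radial $v\ge0$ with $J_\lambda(v)<0$.

For $\lambda\ge\lambda_{\rm rad}$, use the constants $\delta,\omega$ belonging to $\lambda_{\rm rad}/2$. Take $\lambda'\in(\lambda_{\rm rad}/2,\lambda_{\rm rad})$ and a radial $v\ge0$ with $J_{\lambda'}(v)<0$. Coercivity of $J_{\lambda_{\rm rad}/2}$ bounds $d(v)$ independently of $\lambda'$. Hence $J_\lambda(v)\le C(\lambda-\lambda')<\omega$ when $\lambda$ and $\lambda'$ are close to $\lambda_{\rm rad}$.

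Finally, $a+b-c<0$ on $R\Sigma_n$ for large $R$. So $J_\lambda<0$ there for small $\lambda$, and Clark's theorem gives $n$ pairs of solutions.

**Part 3.** If $\sigma>p^*$, minimize $J^+$ on $E_{\rm rad}$ for $\lambda<\lambda_{\rm rad}$. If $r<p+p^2/N$, repeat the existence proof of Theorem B(3) for $J^+$ on $E_{\rm rad}$, with $\lambda<\lambda_{\rm rad}$, using Lemma 4.

The remaining case is $p+p^2/N\le r<p^*$. By (8), $N(m-p)>pq'$, so $p<\sigma<p^*$. Thus $E=W^{1,p}$ and $d\le C(a+b)^{m/p}$.

We truncate, in the spirit of [1]. Let $\chi(t)=t$ for $t\le1$ and $\chi(t)=2-1/t$ for $t\ge1$. On $E_{\rm rad}$, the functional $I=a+b+\chi(\lambda d)-c(u_+)$ has a positive mountain pass level, bounded independently of $\lambda$. Also
$$rI(u)-I'(u)u\ge(r-p)(a+b)-m.$$
So a Palais–Smale sequence at that level has $\limsup(a+b)\le C$, with $C$ independent of $\lambda$. For small $\lambda$ we eventually have $\lambda d<1$ along it. It is then a bounded Palais–Smale sequence of $J^+$, and Lemma 4 applies. ∎

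## 6. Proof of Theorem C

We first show that the region where $u$ is not small splits into well-separated clusters of bounded size. We then show that Coulomb repulsion between clusters exceeds their exponentially small attraction, so there is only one cluster.

Let $u$ be a solution with $\lambda\ge\lambda_0$. Constants $C$ and $\kappa$ depend only on $p,r,s,\lambda_0$. Put
$$\rho=|u|^s,\qquad\phi=\frac1{4\pi|x|}*\rho,\qquad H=|\nabla u|^p+|u|^p+\lambda\phi\rho.$$

### Step 1. A uniform bound on $u$

After translating and changing sign, assume $u(0)=M=\|u\|_\infty$. The function $f=-\Delta_pu$ is continuous by (1), and $f(0)\ge0$. Indeed, if $f(0)<0$, the strong maximum principle would make $u$ constant near $0$, forcing $f(0)=0$. Hence
$$M\ge1,\qquad\lambda\phi(0)\le M^{r-s}.$$

Let $\ell=M^{-(r-p)/p}$. By (5), the mean of $(|u|/M)^p$ over $B_\ell$ is at least $C^{-1}$. Since $|u|\le M$, the same holds for $(|u|/M)^s$. Thus $\phi(0)\ge C^{-1}M^s\ell^2$. As $r_0=2p(s+1)/(p+2)$, we obtain
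$$\lambda M^{(r_0-r)(p+2)/p}\le C.$$
Therefore $M\le C$ and $\lambda\le C$.

### Step 2. The set where $u$ is not small

The set $S=\{|u|^{r-p}\ge1/2\}$ is compact and contains $0$. Testing (1) with $\eta^pu$ gives
$$\int\eta^pH\le\int\eta^p|u|^r+p\int\eta^{p-1}|\nabla\eta||\nabla u|^{p-1}|u|.$$
By Young's inequality and Step 1, $\int_{B_t(x)}H\le Ct^3$ for all $x$ and $t\ge1$.

If $B_{t+1}(x)$ misses $S$, the same inequality gives $\int_{B_t(x)}H\le C\int_{B_{t+1}(x)\setminus B_t(x)}H$. Hence $\int_{B_t(x)}H\le\frac C{C+1}\int_{B_{t+1}(x)}H$. Iterating this and using (5), we get
$$|u(x)|^p+\int_{B_1(x)}H\le Ce^{-\kappa\operatorname{dist}(x,S)}.\tag{9}$$

Let $Z$ be a maximal subset of $S$ with mutual distances at least $2$. It is finite, and every point of $S$ lies within distance $2$ of it. By (5) and Step 1,
$$\int_{B_1(z)}\rho\ge C^{-1}\qquad(z\in Z).\tag{10}$$
The balls $B_1(z)$ are disjoint, and $\int_{B_1(z)}\phi\rho\le C$. So (10) implies
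$$\sum_{z'\in Z\setminus\{z\}}\frac1{|z-z'|}\le C\qquad(z\in Z).\tag{11}$$

By (9), $\rho\in L^1\cap L^\infty$, so $\nabla\phi$ is bounded. A cut-off argument extends (6) to bounded smooth fields $X$ with bounded derivative. Insert the integral formula for $\nabla\phi$ and symmetrize. This gives
$$\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}\rho(x)\rho(y)\,dx\,dy\le C\int|DX|\,H.\tag{12}$$

### Step 3. Clusters of bounded size

We use a merging procedure modelled on the ball construction of Jerrard and Sandier in Ginzburg–Landau theory. Let $L\ge36$ be a parameter, to be fixed in Step 4. Until then, $C$ is independent of $L$.

Put $F(n)=Ln(1+\log n)$. For positive integers $j,n$, Bernoulli's inequality gives
$$F(j+n)-F(j)-F(n)=L\log\Big[\Big(1+\frac nj\Big)^j\Big(1+\frac jn\Big)^n\Big]\ge L\log(j+n).\tag{13}$$

We maintain a partition of $Z$ into clusters $Z_i$. A cluster with $n_i$ points carries a closed ball $B^i$ with centre $x_i$ and radius $R_i=F(n_i)$. Start with singletons and the balls centred at them. Merge two clusters whenever
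$$|x_i-x_j|-R_i-R_j\le L\log(n_i+n_j).$$
By (13), $B^i\cup B^j$ lies in a ball of radius $F(n_i+n_j)$, which we assign to the merged cluster.

The process stops after finitely many steps. At that point $B_1(z)\subset B^i$ for all $z\in Z_i$, and
$$g_{ij}:=|x_i-x_j|-R_i-R_j>L\log(n_i+n_j)\qquad(i\ne j).\tag{14}$$

Consider a final cluster with $n$ points. Undo the mergers, always following a part of largest cardinality, until a singleton $\{z\}$ is reached. Read forwards, this is a chain of clusters containing $z$ whose cardinality at most doubles at each step.

For $2\le j\le n$, some cluster in the chain has between $j$ and $2j$ points. So at least $j$ points of $Z$, counting $z$, lie within distance $2F(2j)$ of $z$. By (11),
$$\sum_{j=2}^n\frac1{4Lj(1+\log 2j)}\le C.$$
The corresponding infinite series diverges. Hence $n\le n(L)$, a bound independent of the solution.

### Step 4. There is only one cluster

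Suppose there are at least two. We construct a monotone vector field that is constant near each cluster and violates (12).

Put $\widetilde R_i=R_i+\frac L4\log(1+n_i)$. Consider the power diagram of the enlarged balls, with cells
$$V_i=\{x:\ |x-x_i|^2-\widetilde R_i^2\le|x-x_j|^2-\widetilde R_j^2\ \text{ for all }j\}.$$
The cells cover $\mathbb R^3$ and overlap only in null sets.

**Claim.** *If $i\ne j$, $z\in Z_i$ and $x\in V_j$, then*
$$|x-z|\ge L/12,\qquad|x_i-x_j|\le2Le^{16|x-z|/L}.\tag{15}$$

To prove this, write
$$t=|x-z|,\qquad\delta=|x_i-x_j|,\qquad n=n_i+n_j,\qquad\tilde g=\delta-\widetilde R_i-\widetilde R_j.$$
By (14), $\tilde g\ge g_{ij}/2$. The cell $V_j$ lies in a half-space whose distance from $x_i$ is
$$\frac{\delta^2+\widetilde R_i^2-\widetilde R_j^2}{2\delta}=\widetilde R_i+\frac{\tilde g(\tilde g+2\widetilde R_j)}{2\delta}.$$
Since $|z-x_i|\le R_i$, it follows that
$$t\ge\frac L4\log(1+n_i)+\frac{\tilde g(\tilde g+2\widetilde R_j)}{2\delta}.$$
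If $n_j\ge n_i$, the second term is at least $\tilde g/2\ge\frac L4\log n$. If $n_j<n_i$, the first term is at least $\frac L8\log n$. In both cases $t\ge\frac L8\log n\ge L/12$.

If $g_{ij}\ge\delta/2$, then $t\ge\tilde g^2/(2\delta)\ge\delta/32$, so $\delta\le32t\le2Le^{16t/L}$. Otherwise
$$\delta\le2(R_i+R_j)\le2F(n)\le2Ln^2\le2Le^{16t/L}.$$
This proves the claim.

Define $X_0=x_i$ on $V_i$. Adding the defining inequalities of two cells shows that
$$(X_0(x)-X_0(y))\cdot(x-y)\ge0.$$
Let $X=X_0*\zeta$, where $\zeta\ge0$ is a fixed mollifier supported in $B_1$. Then $X$ is smooth and bounded, has bounded derivative, and satisfies the same inequality. So the integrand on the left of (12) is nonnegative.

For $z\in Z_i$ put
$$h_z=\min_{j\ne i}\operatorname{dist}(z,V_j)\ge L/12\ge3.$$
Then $X=x_i$ on $B_{h_z-1}(z)$.

*Upper bound for the right side of (12).* By (15), $|X_0(x)-x_i|\le2Le^{16|x-z|/L}$ for a.e. $x$. Therefore, for every $z\in Z$ and every $x$,
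$$\sup_{B_1(x)}|DX|\le CLe^{16|x-z|/L}\,\mathbf 1_{\{|x-z|\ge h_z-2\}}.$$
By (9), $\int_{B_1(x)}H\le C\sum_{z\in Z}e^{-\kappa|x-z|}$. If $L\ge128/\kappa$, averaging over unit balls gives
$$\int|DX|H\le CL\sum_{z\in Z}\int_{|x-z|\ge h_z-2}e^{(16/L-\kappa)|x-z|}\,dx\le CL\sum_{z\in Z}e^{-\kappa h_z/2}.\tag{16}$$

*Lower bound for the left side of (12).* For $z\in Z_i$, choose $j\ne i$ attaining $h_z$, and any $z'\in Z_j$. By (15), $\delta=|x_i-x_j|\le2Le^{16h_z/L}$. For $x\in B_1(z)$ and $y\in B_1(z')$,
$$(X(x)-X(y))\cdot(x-y)=(x_i-x_j)\cdot(x-y)\ge\delta g_{ij}\ge\delta,\qquad|x-y|\le2\delta.$$
By (10), the set $B_1(z)\times B_1(z')$ contributes at least $C^{-1}\delta^{-2}\ge C^{-1}L^{-2}e^{-32h_z/L}$. These sets are disjoint for different $z$.

Combine this with (12) and (16), and use $32/L\le\kappa/4$ and $h_z\ge L/12$. We obtain
$$\sum_{z\in Z}e^{-32h_z/L}\le CL^3\sum_{z\in Z}e^{-\kappa h_z/2}\le CL^3e^{-\kappa L/48}\sum_{z\in Z}e^{-32h_z/L}.$$
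Fix $L$ so large that $CL^3e^{-\kappa L/48}<1$. This choice depends only on $p,r,s,\lambda_0$, and it gives a contradiction.

### Step 5. Conclusion

By Steps 3 and 4, $Z$ lies in a single ball of radius at most $F(n(L))$. Since $0\in S$, we get $S\subset B_C(0)$. Estimate (9) becomes
$$|u(x)|^p+\int_{B_1(x)}H\le Ce^{-\kappa|x|}.\tag{17}$$
Thus $\phi$ and $\Delta_pu$ are uniformly bounded, and [12] gives uniform local $C^{1,\gamma}$ bounds on $u$.

Take any sequence $(\lambda_n,u_n)$ of pairs as in the theorem. Along a subsequence, $\lambda_n\to\lambda$ and $u_n\to u$ in $C^1_{\rm loc}$. By (17), the convergence holds in $W^{1,p}\cap L^\sigma$, and hence in $E$. The limit satisfies $J_\lambda'(u)=0$ and $|u(0)|=\max|u|\ge1$. This proves compactness.

Closedness of $\Lambda$ follows because $\lambda_0$ is arbitrary. Ground states exist because $J_\lambda$ is continuous and translation invariant. If $s<p^*$, Theorem B(2) shows that $\Lambda$ is dense in $(0,\lambda_*]$, so it contains this interval. The upper inclusion is Theorem B(1). ∎
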